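\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The exact speed tolerance of time-dependent wave selection in excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how to build logic circuits of any depth from excitable channels and periodic valves when the wave speed is known only approximately. In the time-dependent wave selection scheme of Stevens et al., timing errors accumulate, and the permitted range of speeds shrinks to a single value as the depth grows. Our circuits use the same ingredients: a fixed planar pattern, annihilating waves, and valves that all share one period and one phase. In a kinematic model we prove that, at a 50\% duty cycle, every Boolean function can be computed with a fixed delay provided that the greatest wave speed is less than three times the least. Within that range the speed may vary arbitrarily in space and time. The factor of three is optimal: at or above it, no network can compute anything except constants and OR functions with a fixed delay. For duty cycle $D$ the exact threshold is $1+1/D$. We also give smaller gates which clear themselves after use and tolerate any speed ratio below $8/5$, and we use eight of them to make a 4-bit integer square root circuit. The results are theoretical, and no experiments or simulations are reported.
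\end{abstract}

\maketitle

\section{Introduction}

Waves in the Belousov-Zhabotinsky (BZ) reaction can carry Boolean values. T\'oth and Showalter \cite{toth} made gates from waves in capillaries, and Steinbock et al.\ \cite{steinbock} made them from printed patterns of catalyst. Motoike and Yoshikawa \cite{motoike} designed gates and a memory from excitable regions separated by gaps, and G\'orecki et al.\ \cite{gorecki} designed counters.

Stevens et al.\ \cite{stevens} introduced time-dependent wave selection. Parts of a channel pattern, called valves, are switched together between excitable and unexcitable, so that the survival of a wave depends on its travel time. They obtained OR and AND-NOT gates whose delay does not depend on the input values, and operated a 4-bit square root circuit in the laboratory.

Later simulation studies produced decoders \cite{sun}, cascadable adders \cite{adamatzky2015,dourvas} and reversible gates \cite{adamatzky2017}. Other authors have changed the medium or the way in which it is driven. Egbert et al.\ \cite{egbert} simulated an adder in a bistable medium whose feed rates follow three time-shifted schedules. Parrilla-Gutierrez et al.\ \cite{parrilla} built an array of individually stirred BZ cells. Cotler and Rubinfien \cite{cotler} proved that a specially constructed reaction-diffusion system can robustly simulate a Turing machine, with the data held in spatially uniform concentrations. None of these works determines how much variation in speed a wave circuit of arbitrary depth can withstand.

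Stevens et al.\ identified this as an obstacle to enlarging their circuits. If the nominal transit time is $L$ half-periods, their estimate confines the average speed to between $L/(L+\frac12)$ and $L/(L-\frac12)$ times its nominal value. The ratio of these limits is
\begin{equation}
\frac{2L+1}{2L-1},\label{old}
\end{equation}
which tends to 1. They suggested resynchronising waves with an arc-shaped valve, but did not analyse a circuit containing one. Such an analysis faces two difficulties. A fast wave may pass two stages while the valves are open. Also, offering a wave several routes creates loops, along which it may return and produce extra waves.

In this paper we replace (\ref{old}) by a ratio that is independent of depth and can be as close to 3 as desired. We then prove that no choice of channels and valves reaches 3.

Several of our ingredients are borrowed. The tapped channel of section \ref{cells} is a discrete form of the resynchroniser of \cite{stevens}, and inhibition by an earlier wave is the mechanism of their AND-NOT gate. Bounding delays from both sides is standard in clocked and wave-pipelined electronics \cite{sakallah,burleson}. Planar crossovers made from gates are classical \cite{dewdney,mccoll}. The height function of section \ref{limit} is a continuous version of one used by Gravner, Lyu and Sivakoff \cite{gravner}, which has a one-dimensional precursor in \cite{belitsky}.

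\section{Wave selection with an uncertain speed}

\subsection{Channels, fronts and valves}

We use the kinematic description of \cite{stevens}, which goes back to Wiener and Rosenblueth \cite{wiener}. We take the channels to be thin and drop the assumption of constant speed.

A \emph{network} is a finite graph whose edges are channels of given lengths. A \emph{valve} is a segment of a channel, excluding its end points. The unit of time is the valve period, and the unit of length is the distance covered in one period at the least permitted speed. All valves are open during the intervals $[n,n+D]$, where $n$ is an integer and $0<D<1$, and are closed otherwise. We call $[n,n+D]$ \emph{open phase $n$}. The duty cycle in \cite{stevens} is $D=\frac12$.

A \emph{front} is a moving point, and a point is \emph{excited} whenever a front reaches it. A \emph{run} is any evolution that obeys the following rules.
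\begin{itemize}
\item[R1.] A front moves without reversing, at a speed between $1$ and $\rho$. The speed may depend in any way on position, time and past events.
\item[R2.] Fronts that reach a junction are replaced by one front on each channel along which none arrived. Two fronts that meet head on vanish, as does a front that reaches a dead end.
\item[R3.] A front vanishes if it is inside a closed valve or tries to enter one.
\item[R4.] A front may, but need not, vanish on reaching a point that was excited during the preceding $r$ units of time. A front that catches up with another vanishes.
\end{itemize}
Here $r$ is an upper bound on the recovery time. Rule R4 requires a circuit to withstand incomplete recovery, and does not allow it to depend on incomplete recovery.

Input terminals are ends of channels. The network starts at rest, and at time 0 a front is launched from every input terminal whose value is 1. As in \cite{stevens}, auxiliary inputs that are always 1 are permitted. An output terminal is a point, or a finite group of points observed together.

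We say that a network \emph{computes} the Boolean function $f=(f_1,f_2,\dots)$ with \emph{tolerance} $\rho$ and \emph{delay} $N$ if the following holds for every input and every run. Output terminal $j$ is not excited in any open phase before phase $N$, and it is excited in open phase $N$ exactly when $f_j=1$.

\subsection{The threshold}

To measure size we use \emph{grid circuits}, which have $W$ parallel tracks and $T$ steps. Each track starts with an input bit or a constant. At each step, disjoint pairs of neighbouring tracks are transformed by maps from two bits to two bits that send $(0,0)$ to $(0,0)$, and the other tracks are unchanged.

These maps include exchange, copying onto a track that holds 0, AND, OR, and negation beside a track that holds 1. Any circuit of two-input gates can therefore be arranged as a grid circuit of polynomial size.

\begin{theorem}\label{main}
Let $0<D<1$ and $\rho\ge1$, and let $r$ be arbitrary.
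\begin{itemize}
\item[(a)] If $\rho<1+1/D$, every Boolean function is computed with tolerance $\rho$ by a planar network. A grid circuit with $W$ tracks and $T$ steps needs $O(WT)$ valves, area $O(WT)$ at a fixed channel width, and delay $O(T)$. The width and the constants depend only on $D$ and $\rho$.
\item[(b)] If $\rho\ge1+1/D$, and a network computes $f$ with tolerance $\rho$ and any delay, then every $f_j$ is a constant or an OR of input bits. This holds whether or not the network is planar.
\end{itemize}
\end{theorem}

For $D=\frac12$ the threshold is 3, which corresponds to a variation of $\pm50\%$ about a central speed. Any finite speed ratio can be accommodated by making $D$ small enough.

Part (a) is proved in section \ref{cells}, where we also allow small errors in the timing of inputs and valves. Part (b) is proved in section \ref{limit}.

\section{Cells that restore timing\label{cells}}

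\subsection{Comb structures}

After one period of travel, the position of a front along a channel is uncertain. Suppose that side channels with valves leave this channel at short intervals throughout the range of possible positions. When the valves open, the front is certain to be just short of one of them. A front therefore enters a side channel soon after the opening, whatever its earlier speed was.

We build this arrangement into a \emph{cell} (Figure \ref{cellfig}). A cell is a tree of channels with the following parts.
\begin{itemize}
\item Some of its leaves are \emph{inlets}. From each inlet runs an unbranched \emph{line}, longer than $m$, whose first length $m$ is a valve. The other end of this valve is its \emph{mouth}. There are no other valves.
\item The inlets are grouped into \emph{ports}. Each port is excitatory or inhibitory.
\item The \emph{body} is what remains when the inlets and valves are removed. It contains \emph{combs}, each of which is a path through $k$ marked points $p_1,\dots,p_k$, called \emph{taps}.
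\end{itemize}

\begin{figure}
\begin{tikzpicture}[scale=0.95]
\coordinate (H) at (1,2.9);
\coordinate (J) at (3.5,2);
\foreach \x in {0,1,2}{
 \draw (\x,4) -- coordinate[pos=0.6] (M) (H);
 \draw[line width=3pt] (\x,4) -- (M);}
\foreach \x in {4,5,6}{
 \draw (\x,4) -- coordinate[pos=0.6] (M) (J);
 \draw[line width=3pt] (\x,4) -- (M);}
\draw (H) -- node[below left]{link} (J)
          -- node[left]{stem} (3.5,0.9) -- (5.5,0.9);
\foreach \x/\n in {3.5/1,4.5/2,5.5/3}{
 \fill (\x,0.9) circle (2pt) node[above right]{$p_{\n}$};
 \draw[dashed] (\x,0.9) -- (\x,0.1);}
\node[above] at (1,4) {excitatory port};
\node[above] at (5,4) {inhibitory port};
\node[left] at (0.9,2.8) {hub};
\node[right] at (3.6,1.85) {$J$};
\end{tikzpicture}
\caption{A cell with one three-tap comb, of the kind used in section \ref{root} (not to scale). Thick segments are valves. Dashed segments belong to a cell in the next row.\label{cellfig}}
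\end{figure}

Cells are arranged in rows $0,\dots,N-1$. Each comb in row $n<N-1$ feeds one port in row $n+1$: its $k$ taps are the $k$ inlets of that port. In row 0 each port has a single inlet, which is an input terminal. Each tap in the last row leads through a valve of length $m$ to a dead end, and the dead ends belonging to one comb form an output terminal. We count these last valves as row $N$.

Write $|xy|$ for distance within a cell. Fix a number $w>0$, which will be the width of the timing window. We require every cell to satisfy these conditions.
\begin{itemize}
\item[C1.] $m+w<D$.
\item[C2.] $|ap|+m>\rho D$ for every inlet $a$ and tap $p$.
\item[C3.] $|aa'|>\rho D$ for any two distinct inlets $a$ and $a'$.
\item[C4.] On every comb $|p_ip_{i+1}|<w$, and every excitatory inlet $a$ satisfies $|ap_1|<1$ and $|ap_k|>\rho$.
\item[C5.] If the cell has inhibitory ports, then for every tap $p$ there is an inhibitory port all of whose inlets $a$ satisfy $|ap|<1-w$.
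\end{itemize}
Condition C2 stops fast waves from gaining a period, and C3 stops waves from returning while the valves are open. Condition C4 places an excitatory wave on or just before the comb at the next opening. Condition C5 makes an inhibitory wave sweep the comb before that opening.

We shall use only finitely many kinds of cell. Since the inequalities are strict, every sufficiently small $\eta\ge0$ satisfies
\begin{equation}
\eta<m/\rho,\qquad m+w<D-\eta,\qquad |p_ip_{i+1}|<w-\eta,\qquad |ap_k|>\rho(1+\eta),\label{eta}
\end{equation}
where $a$ is any excitatory inlet. Fix such an $\eta$. We allow each valve, independently in each period, to open at any instant in $[n,n+\eta]$ and to close at any instant in $[n+D-\eta,n+D]$. Input fronts may be launched at any times in $[\eta,w]$. The ideal case is included by taking $\eta=0$.

\subsection{Waves cannot arrive early}

Every front can be traced back through junctions to an input terminal. We call the resulting path its \emph{ancestry}. An ancestry never reverses, has speed at most $\rho$, and completes each valve crossing within a single open phase. A crossing is \emph{forward} if it goes from inlet to mouth, and \emph{backward} otherwise.

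\begin{lemma}\label{early}
(a) No valve of row $n$ is crossed before open phase $n$. In particular, no body in row $n$ is excited before time $n$.
(b) No valve of row $n$ is crossed backward before time $n+1$.
\end{lemma}

\begin{proof}
(a) We use induction, the case $n=0$ being immediate. Consider the first crossing of a valve of row $n+1$ along an ancestry. The crossing before it was a forward crossing in row $n$. From the start of the one to the end of the other, the path has length $|ap|+m$ for some inlet $a$ and tap $p$. By C2 this takes longer than $D$. The two crossings therefore lie in different open phases, and the later phase is at least $n+1$.

(b) By (a), such a crossing would lie in open phase $n$. The preceding crossing in its ancestry entered the same cell. By (a) it was not a crossing of a valve of row $n+1$, so it was a forward crossing in row $n$, also in open phase $n$. The cell is a tree and the path does not reverse, so the two valves are different. The path has then joined two distinct inlets in time at most $D$, contrary to C3. In row $N$ nothing returns from a dead end.
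\end{proof}

\subsection{The behaviour of a cell}

Put $\theta=D-m/\rho$. A front that leaves an inlet later than $n+\theta$ cannot cross the valve in open phase $n$. By C1 we have $w<\theta$.

We say that a port or comb \emph{carries} the bit $b$ in phase $n$ if its inlets or taps behave as follows.
\begin{itemize}
\item[S1.] Each is excited at most once up to time $n+\theta$.
\item[S2.] If $b=1$, at least one is excited during $[n+\eta,n+w]$.
\item[S3.] If $b=0$, none is excited during $[n,n+\theta]$.
\end{itemize}
The next lemma shows that the output of a cell meets the same specification as its inputs. This is why errors do not accumulate.

\begin{lemma}\label{cell}
Suppose that every port of a cell in row $n$ carries a bit in phase $n$. Let $A$ be the OR of the excitatory bits. Suppose that all inhibitory ports carry the same bit $B$, and put $B=0$ if there are none. Then every comb of the cell carries $A$ AND NOT $B$ in phase $n+1$.
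\end{lemma}

\begin{proof}
Measure time from $n$. Call the completion of a forward crossing into this cell a \emph{delivery}. By Lemma \ref{early}, the body has not been excited before time 0, and no front enters it from the next row before time 2.

\emph{Step 1. A delivery during $[0,D]$ is the first excitation of its mouth.}
The delivered front $F$ left its inlet during $[0,\theta]$. By S1, no front left that inlet earlier. An earlier excitation of the mouth must therefore be due to a front coming from the body. Let $G$ be the first such front.

Since $G$ descends from a delivery, it arrives no earlier than $m/\rho>\eta$. The valve has opened by then, and it stays open until $F$ is delivered, so $G$ enters it. By Lemma \ref{early}(b), $G$ does not reach the inlet. Nor can R4 remove it, because the channel between $G$ and $F$ has never been excited. (If $F$ has not yet set out, this is true all the way to the inlet.) Hence $G$ annihilates $F$, which is a contradiction.

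\emph{Step 2. If an inlet is excited during $[\eta,w]$, its mouth is excited by time $w+m$.}
A front enters the valve, which by (\ref{eta}) stays open beyond time $w+m$. By S1 it is the first front to leave this inlet. It can therefore be stopped, under R2 or R4, only on account of a front that came from the mouth, and then the mouth has already been excited. Otherwise it crosses the valve in time at most $m$.

\emph{Step 3. Later deliveries cannot affect a tap by time $1+\theta$.}
For $0\le t\le1+\theta$, let $\Omega_t$ be the set of points of the body within distance $\rho(1+\theta-t)$ of a tap. This set shrinks at speed $\rho$, so no front can move into it from outside.

A delivery after time $D$ occurs at some time $t\ge1+m/\rho$. By C2, the distance from its mouth to any tap $p$ is
\[
|ap|-m>\rho D-2m=\rho\theta-m\ge\rho(1+\theta-t).
\]
Thus the delivered front and its descendants stay outside $\Omega_t$. Every front in $\Omega_t$ descends, within the body, from a delivery during $[0,D]$.

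\emph{Step 4. Propagation within $\Omega_t$.}
Within $\Omega_t$, the fronts are exactly the boundary points of the set of points excited so far, and they face away from that set. This is true initially. It is preserved by motion, branching and annihilation, and by Step 1 it is preserved by deliveries. Rule R4 never applies, because these fronts move only into unexcited channel.

It follows that each tap is excited at most once up to time $1+\theta$, which is S1. It also follows that
\begin{equation}
\text{if $x$ is excited by time $t$ and $t+|xp|\le1+\theta$, tap $p$ is excited by time $t+|xp|$.}\label{spread}
\end{equation}
Indeed, a point moving through the body from $x$ to $p$ at unit speed remains in $\Omega$. It cannot overtake the boundary of the excited set, which advances at speed at least 1.

\emph{Step 5. The output value.}
If $A=B=0$, then by S3 there is no delivery during $[0,D]$. By Step 3 no tap is excited up to time $1+\theta$, so the combs carry 0.

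If $B=1$, take any tap $p$ and the inhibitory port given for it by C5. One inlet $a$ of that port is excited during $[\eta,w]$. By Step 2 and (\ref{spread}), $p$ is excited by time $w+|ap|<1$. It is not excited again up to time $1+\theta$, so the combs carry 0.

Finally, let $A=1$ and $B=0$, and consider any comb. By Step 2, (\ref{spread}) and C4, $p_1$ is excited by time $1+w$. All deliveries during $[0,D]$ come from excitatory inlets, so by (\ref{eta}) $p_k$ is not excited before time $1+\eta$. Let $i$ be the least index for which $p_i$ is not excited before time $1+\eta$.

If $i=1$, then $p_1$ is excited during $[1+\eta,1+w]$. If $i>1$, then (\ref{spread}) applied to $p_{i-1}$ shows that $p_i$ is excited by time $1+\eta+|p_{i-1}p_i|<1+w$. In both cases S2 holds, and the comb carries 1.
\end{proof}

The input terminals carry their bits in phase 0. Provided that the inhibitory ports of each cell are fed equal bits, Lemma \ref{cell} applies to every row in turn. By Lemma \ref{early}(a) no output terminal is excited before time $N$. By S3 and the argument of Step 2, an output terminal is excited in open phase $N$ exactly when its comb carries 1. The network therefore computes the intended function with tolerance $\rho$, however many rows it has.

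\subsection{Lengths that approach the threshold}

Suppose that $\rho<1+1/D$. Choose
\begin{equation}
0<w<\min\left\{\frac{1+D-\rho D}{4},\ \frac D2\right\},\qquad m=D-2w.\label{choice}
\end{equation}
Give every line length $1-2w$, which exceeds $m$. Let all the excitatory lines of a cell meet at one point, the \emph{hub}. Join the hub to the first tap of each comb by a \emph{stem} of length $w$. Space the taps $w/2$ apart, and let $k$ be the least integer with
\[
1-w+(k-1)w/2>\rho .
\]
An inhibited cell has one comb and $k$ inhibitory ports, and the lines of its $i$th inhibitory port meet at $p_i$.

Condition C1 holds because $m+w=D-w$. For C2 and C3, (\ref{choice}) gives
\[
|ap|+m\ge1+D-4w>\rho D,\qquad |aa'|\ge2-4w>1+D-4w>\rho D .
\]
Condition C4 follows from the spacing, from $|ap_1|=1-w$, and from the choice of $k$. Condition C5 holds because $p_i$ is at distance $1-2w$ from every inlet of the $i$th inhibitory port.

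One excitatory port and one comb make a wire. One excitatory port and several combs make a fork, and two excitatory ports and one comb make an OR gate. A cell without a comb discards a signal.

The gate $x$ AND NOT $y$ takes two rows. In the first, $x$ passes through a wire and $y$ through a fork with $k$ combs. In the second, $x$ feeds the excitatory port of an inhibited cell and the $k$ copies of $y$ feed its inhibitory ports. Using separate copies allows $y$ to reach the whole comb quickly without giving $x$ a short cut along it.

\subsection{Crossover and complete circuits\label{cross}}

Each cell can be drawn without crossings in a rectangle, with its ports side by side along the top and its combs side by side along the bottom. In an inhibited cell the stem reaches one end of the comb, and the inhibitory lines descend in order onto the taps. Mirror images are also allowed, so either of two neighbouring signals can inhibit the other.

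Write $x\setminus y$ for $x$ AND NOT $y$, $xy$ for $x$ AND $y$, and $z$ for $x$ XOR $y$. The following sequences act only on neighbouring signals, and each may use the ones above it:
\begin{align*}
(x,y)&\to(x,x,y)\to(x,\ x\setminus y)\to(xy),\\
(x,y)&\to(x,x,y,y)\to(x,xy,y)\to(x,xy,xy,y)\to(x\setminus xy,\ y\setminus xy)\to(z),\\
(x,y)&\to(x,x,y,y)\to(x,z,y)\to(x,z,z,y)\to(y,x).
\end{align*}
The last is the familiar crossover made from three XOR gates. Wires are inserted wherever a signal has to wait for its neighbours.

Every function of two bits that vanishes at $(0,0)$ is an OR of some of $x\setminus y$, $y\setminus x$ and $xy$, or is the zero function $x\setminus x$. With forks and crossovers, each of the finitely many operations of a grid circuit therefore has a planar network of cells. Add wires so that all of these networks, and the one for an unchanged track, have the same number of rows.

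Draw these networks in rectangular tiles of equal height, one or two tracks wide, with inlets and taps at standard positions. Shrink the drawings together until every channel is shorter than its prescribed length, and then fold each channel to restore its length. There are finitely many tiles, so a single positive channel width serves for all of them.

Assembling the tiles according to the grid circuit gives a planar network with $O(WT)$ valves, area $O(WT)$ and $O(T)$ rows. This proves Theorem \ref{main}(a).

For $D=\frac12$ we can take $k=O(1/(3-\rho))$, and each gate has $O(k^2)$ valves. Since C1--C5 are strict, a junction of many channels can be replaced by a small tree of three-way junctions.

\section{The limit on speed variation\label{limit}}

Now consider an arbitrary network with ideal valves. To prove that a fast wave must arrive early, it is not enough to find a short path to the output. The network might use other waves to annihilate any front that takes this path too soon. We need a description that accounts for all collisions at once. In this section we use only runs in which R4 removes no fronts.

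\subsection{A height function}

Unroll a connected network into its universal covering tree, whose points are the non-reversing paths from a fixed base point. Copy the fronts and valves onto this tree. The rules are local, so runs in the network are copied to runs in the tree. Distances in this section are measured in the tree.

Given the fronts at time 0, define an integer height $h_0$ which drops by one immediately ahead of each front and is otherwise constant along channels. The point occupied by a front takes the higher value. Since a tree has no loops, $h_0$ exists and is unique up to an additive constant. The following is the continuous counterpart of Lemma 1 of \cite{gravner}.

\begin{lemma}\label{height}
Suppose that all fronts move at unit speed and that no valve is closed. The fronts at time $t$ are then the drops of the function
\[
h_t(x)=\max\{h_0(y):|xy|\le t\},
\]
and a point $x$ is excited at time $t>0$ exactly when $h_t(x)$ increases at that time.
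\end{lemma}

\begin{proof}
For each integer $j$, the set $\{h_t\ge j\}$ consists of the points within distance $t$ of the closed set $\{h_0\ge j\}$. Its boundary points move outward at unit speed and branch at junctions. They vanish at dead ends and when they meet one another. This is the behaviour prescribed by R1 and R2.

It remains to check that boundaries belonging to different $j$ never meet. The network has finitely many fronts, so for some $\varepsilon>0$ each set $\{h_0\ge j\}$ contains the $\varepsilon$-neighbourhood of $\{h_0\ge j+1\}$. Enlarging both sets by distance $t$ preserves this inclusion.
\end{proof}

While the valves are closed, the lemma applies separately to each connected piece that is left when the valves are removed.

\subsection{Comparing a slow run with a fast run}

The \emph{slow run} has speed 1 everywhere at all times. For a given $n\ge0$, the \emph{fast run} agrees with it up to time $n$ and has speed $\rho$ everywhere afterwards.

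\begin{lemma}\label{slip}
Let $\rho D\ge1+D$. If a point $o$ is excited in open phase $n+1$ of the slow run, then it is excited in open phase $n$ of the fast run.
\end{lemma}

\begin{proof}
Measure time from $n$. The two runs have the same height $h_0$ at time 0. Choose a copy of $o$ in the tree and normalise the height so that $h_0(o)=0$.

Suppose that $o$ is not excited during $[0,D]$ in the fast run. That part of the run is the evolution of Lemma \ref{height} continued for time $\rho D\ge1+D$. Hence
\begin{equation}
h_0(y)\le0\quad\text{whenever}\quad|oy|\le1+D.\label{flat}
\end{equation}

In the slow run, $o$ is excited during $[1,1+D]$. The ancestry of this excitation passes, at time 1, through a point $x$ with $|ox|\le D$. The valves have only just opened, so $x$ is not inside one.

We now follow the height at $x$ in the slow run. At time $D$ it satisfies
\[
h_D(x)\ge h_0(o)=0 .
\]
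During the closed phase, the height evolves by Lemma \ref{height} within the valve-free piece $K$ that contains $x$. Its value at $x$ at time 1 is therefore
\[
\max\{h_D(y):y\in K,\ |xy|\le1-D\}\ \le\ \max\{h_0(y):|xy|\le1\}\ \le\ 0,
\]
where the last inequality uses (\ref{flat}). So the height at $x$ does not increase during $(D,1]$, and $x$ is not excited at time 1. This contradicts the choice of $x$.
\end{proof}

Suppose that a network computes $f$ with tolerance $\rho\ge1+1/D$ and delay $N$. If $N\ge1$ and $f_j=1$ for some input, then a point of output terminal $j$ is excited in open phase $N$ of the slow run. By Lemma \ref{slip} it is excited in open phase $N-1$ of another run, which is forbidden. Thus every $f_j$ is identically zero.

If $N=0$, apply Lemma \ref{height} to the slow run, with $h_0=1$ at the terminals where fronts are launched and $h_0=0$ elsewhere. An output is excited during $[0,D]$ exactly when one of these terminals lies within distance $D$ of it. Each $f_j$ is therefore a constant or an OR of inputs. This proves Theorem \ref{main}(b).

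\section{A 4-bit square root circuit\label{root}}

\subsection{Self-clearing cells}

The cells defined by (\ref{choice}) may leave waves behind them. Lemma \ref{cell} shows that these cannot corrupt the answer, but they must be removed before the circuit is used again. When the speed varies less, there are smaller cells that clear themselves.

\begin{theorem}\label{clear}
Let $D=\frac12$, $k\ge3$ and $1\le\rho<\rho_k$, where
\[
\rho_k=\frac{8k}{5k+3}.
\]
Then Theorem \ref{main}(a) holds using cells with $k$ taps per comb and at most one inhibitory port. In every run, a cell in row $n$ contains no fronts from time $n+2$ onward, and the output terminals are excited only in open phase $N$.
\end{theorem}

Three taps give $\rho_3=4/3$, nine give $\rho_9=3/2$, and $\rho_k$ tends to $8/5$.

\begin{proof}
Use the shape shown in Figure \ref{cellfig}. The excitatory lines meet at a hub, which is joined by a \emph{link} to a junction $J$. The inhibitory lines, if present, meet at $J$. Each comb is joined to $J$ by a stem and ends at $p_k$. We impose two more conditions.
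\begin{itemize}
\item[C6.] $|aa'|-m<1-w$ for any two distinct inlets.
\item[C7.] $|ax|<2-w$ for every inlet $a$ and every point $x$ of the cell.
\end{itemize}

Put $u=1/(5k+3)$ and $w=3u$. Begin with lines and valves of length $2ku$, a link of length $3ku$, and stems and tap spacings of length $3u$. Table \ref{lengths} shows that these lengths satisfy C1--C7 at $\rho=\rho_k$ if equality is allowed.

\begin{table}
\caption{The conditions for self-clearing cells, before the lengths are scaled. Here $u=1/(5k+3)$, $w=3u$ and $\rho_k=8ku$.\label{lengths}}
\begin{ruledtabular}
\begin{tabular}{lll}
Condition & Quantity & Value\\
\hline
C1 & $m+w$ & $(2k+3)u\le\frac12$, since $k\ge3$\\
C2 & least $|ap|+m$ & $(4k+3)u>\rho_k/2$\\
C3 & least $|aa'|$ & $4ku=\rho_k/2$\\
C4 & $|p_ip_{i+1}|$ & $3u=w$\\
C4 & excitatory $|ap_1|$ & $(5k+3)u=1$\\
C4 & excitatory $|ap_k|$ & $8ku=\rho_k$\\
C5 & greatest inhibitory $|ap|$ & $5ku=1-w$\\
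C6 & greatest $|aa'|-m$ & $5ku=1-w$\\
C7 & greatest $|ax|$ & $8ku<2-w$
\end{tabular}
\end{ruledtabular}
\end{table}

Multiply all lengths by a factor $\lambda$ with $\rho/\rho_k<\lambda<1$, leaving $w$ unchanged. All the conditions now hold strictly for the given $\rho$. They continue to hold when the valves are made slightly shorter than their lines. Lemmas \ref{early} and \ref{cell} and the construction of section \ref{cross} then give the first assertion.

We claim that a valve of row $n$ is only ever crossed forward, and only in open phase $n$. Suppose otherwise, and consider the first exceptional crossing to be completed. Until then, each cell receives fronts only through deliveries in its own open phase. The argument of Step 4 of Lemma \ref{cell} therefore applies throughout its body, and each point of the body is excited at most once.

If no port of a cell in row $n$ carries 1, its body is not excited at all. Otherwise there is an inlet $a$ such that every point $x$ of the body is excited by time $n+w+|ax|$. By C6 (and C1 for the mouth of $a$), mouths are excited only before time $n+1$. A backward crossing in row $n$ would thus lie in open phase $n$, which Lemma \ref{early}(b) excludes.

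By C7, taps in row $n$ are excited only before time $n+2$. A forward crossing in row $n+1$ thus cannot come after open phase $n+1$, and by Lemma \ref{early}(a) it cannot come before. Forward crossings in row 0 are made only by the input fronts. So there is no exceptional crossing.

The claim applied to row $N$ gives the statement about outputs. The bounds just obtained now hold for all time, so every body in row $n$ is empty before time $n+2$. Its inlets and mouths are excited only before time $n+1$, so its valves are empty as well.
\end{proof}

A cell in row $n$, including its valves, holds fronts only between times $n-1$ and $n+2$. New inputs can therefore be applied every $q$ periods, for any integer $q>r+3$. Each computation then finds every cell recovered, so the rate of operation is independent of depth.

\subsection{The circuit}

Let $x_3x_2x_1x_0$ be the binary digits of $x$, and let $y_1y_0$ be those of $\lfloor\sqrt x\rfloor$. Put $v=x_1\vee x_0$ and $g=x_2\setminus x_3$, where $\vee$ denotes OR. Then
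\[
y_1=x_3\vee g,\qquad y_0=(x_2\vee v)\setminus g .
\]
The first expression equals $x_3\vee x_2$, which is 1 exactly when $x\ge4$. The second equals $v$ if $x_2=0$ and $x_3$ if $x_2=1$. It is therefore 1 exactly when $1\le x\le3$ or $9\le x\le15$, as required.

Table \ref{rows} gives a planar arrangement of eight cells with delay 3. With $k=3$ it has $4+15+12+6=37$ valves and tolerates any ratio below $4/3$. With more taps it tolerates any ratio below $8/5$.

\begin{table}
\caption{A self-clearing square root circuit. The input terminals are in the order $x_3,x_2,x_1,x_0$. Each row takes the signals above it in order from left to right.\label{rows}}
\begin{ruledtabular}
\begin{tabular}{cll}
Row & Cells, from left to right & Signals on the combs\\
\hline
0 & fork; fork; OR & $x_3,\ x_3,\ x_2,\ x_2,\ v$\\
1 & wire; AND-NOT with two combs; OR & $x_3,\ g,\ g,\ x_2\vee v$\\
2 & OR; AND-NOT & $y_1,\ y_0$
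\end{tabular}
\end{ruledtabular}
\end{table}

The circuit in \cite{stevens} used a period of 280~s and had a transit time of 10 minutes. This corresponds to $L\approx4$, for which (\ref{old}) gives $9/7$. Our circuit is larger and slower, but it keeps its tolerance when it is made part of a deeper one. At $L=100$, for example, (\ref{old}) has fallen to about $1.01$.

For $k=3$ the lengths are simple multiples of the tap spacing $s$. Lines have length $2s$ and are valves along almost all of it, links have length $3s$, and stems have length $s$. With period $P$, the range of speeds must lie strictly between $6s/P$ and $8s/P$.

Taking $P=280$~s and $s=4.5$~mm allows speeds from 5.8 to 7.7~mm/min, with inputs launched in the first 46~s after an opening. The speed measured in \cite{stevens} was 6.7~mm/min, in channels 1.5~mm wide.

\section{Discussion and Conclusion}

We have found the exact range of speeds over which single-phase valves and annihilating waves can support general logic with a fixed delay. A speed ratio below $1+1/D$ is sufficient at every depth, and no network tolerates a ratio of $1+1/D$ or more. Of the two phenomena on which time-dependent wave selection was based, annihilation and constant speed, the second can thus be weakened to a pair of bounds.

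\subsection{Clearing a circuit}

Any network of cells can be cleared by holding the valves closed. Each body is a tree, so its fronts disappear within a time equal to its diameter. After a further time $r$ the network has recovered. Neither time depends on the size of the circuit.

If the clock must run without interruption and the circuit must clear itself, Theorems \ref{main}(b) and \ref{clear} place the threshold for $D=\frac12$ between $8/5$ and 3. We have not determined its value.

\subsection{Scope of the limit}

The proof of Theorem \ref{main}(b) uses only spatially uniform speeds and a single change of speed. The construction, in contrast, withstands a different speed history for every front. Allowing arbitrary spatial variation therefore does not lower the threshold.

The limit does not cover a medium whose speed is unknown but constant in time, or a circuit whose outputs may first appear in an unpredictable period. Nor does it cover devices that rely on additional phenomena, such as subexcitability or a known recovery time.

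\subsection{Real media}

The theorems concern the model R1--R4, and we have not derived that model from the Oregonator equations. Uneven catalyst loading, slow drift and delays at corners are covered to the extent that they only alter travel times within the stated bounds. Spontaneous excitation, failure of propagation at a junction, and the partial cutting of a wide front by a valve are not covered.

The number of taps grows as $\rho$ approaches the threshold, so the width of real channels will limit how closely it can be approached at a given period. The three-tap cell of Figure \ref{cellfig} is the natural first structure to test in a BZ medium.

\end{document}
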